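\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{context}[theorem]{Context}

\newcommand{\gA}{\mathfrak A}
\newcommand{\cH}{\mathscr H}
\newcommand{\cT}{\mathscr T}
\newcommand{\cK}{\mathscr K}
\newcommand{\cD}{\mathscr D}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bV}{\mathbf V}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Ind}{\operatorname{Ind}}
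\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\rest}{{\restriction}}
\newenvironment{PROOF}[2][\proofname]
 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\square_{\text{#2}}$}}
 {\end{proof}}

\begin{document}

\title{Sharp bounds for indiscernibles in stable Suslin structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that for a stable $\kappa$-Suslin structure there is $\xi<\kappa^+$ such that sequences of length $\lambda^{+\xi}$ have indiscernible subsequences of length $\lambda$. He asked whether one can start from length $\lambda$. We show that $\xi=2$ always suffices, and that this is best possible. For analytic structures the answer to his question is positive at every regular uncountable $\lambda$. It is positive at every regular $\lambda>\kappa$ for $\kappa$-Suslin structures whose definitions survive adding a Cohen real. Without this proviso it is consistently negative at $\kappa^+$, for uncountable $\kappa$.
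\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{The Problem and the Results}

\begin{question}
How long must a sequence in a stable definable structure on the reals be, if it is to have an indiscernible subsequence of length $\lambda$?
\end{question}

The main theorem of \cite{Sh849}, Theorem 3.8 there, gives the following bound; the terms are recalled in \S\ref{conv}.
\begin{enumerate}
\item[$\boxplus$] If $(\gA,\Delta)$ is a $\mu$-stable $\kappa$-candidate, then for some $\xi<\kappa^+$, whenever $\lambda\ge\mu$ and $|A|\le\lambda$, each sequence of length $\lambda^{+\xi}$ has a subsequence of cardinality $\lambda$ which is indiscernible over $A$.
\end{enumerate}
In the introduction of that paper Shelah asks whether one can start from $\lambda$ instead. There is reason for doubt, since bounds of this shape are sometimes needed for Borel relations. For example, it is consistent that for each $\alpha<\omega_1$ some Borel set contains a square of size $\aleph_\alpha$ but no perfect square \cite{Sh522}. We show that for stable structures they are not needed.

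\begin{definition}
Let $\lambda$ be regular and uncountable.

\noindent 1) $\Ind(\lambda)$ means: for all $m<\omega$, all $A\subseteq\gA$ with $|A|<\lambda$ and all $\bar a_\alpha\in{}^m\gA$ $(\alpha<\lambda)$, there is a stationary $S\subseteq\lambda$ such that $\langle\bar a_\alpha:\alpha\in S\rangle$ is an indiscernible sequence over $A$.

\noindent 2) $\Ind^+(\lambda)$ means: for the same data there is a regressive function $f$ on a club of $\lambda$ such that every $\langle\bar a_\alpha:f(\alpha)=i\rangle$ is an indiscernible \emph{set} over $A$.
\end{definition}

By Fodor's lemma $\Ind^+(\lambda)$ implies $\Ind(\lambda)$, with $S$ inside any given stationary set. The first theorem needs no definability of $\gA$.

\begin{theorem}\label{A}
Let $(\gA,\Delta)$ be $\mu$-stable. Then $\Ind(\lambda)$ holds for every regular $\lambda>\mu^+$ which is not the successor of a cardinal of cofinality $\aleph_0$.

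In particular $\boxplus$ holds with $\xi=2$, and the subsequence can have the full length $\lambda^{++}$.
\end{theorem}

The second removes all the exceptions. It is new already for Borel structures and $\lambda=\aleph_1$.

\begin{theorem}\label{B}
Let $(\gA,\Delta)$ be a Cohen absolute $\kappa$-candidate which is $\mu$-stable for some $\mu<2^{\aleph_0}$, or just has no perfect tree of types. Then $\Ind^+(\lambda)$ holds for every regular $\lambda>\kappa$.

Cohen absoluteness is automatic if $\kappa=\aleph_0$, and more generally if $\kappa<\covM$.
\end{theorem}

So for Cohen absolute candidates $\boxplus$ holds with $\xi=1$ for all $\lambda\ge\mu+\kappa$. (If $\mu\ge2^{\aleph_0}$ there is a constant subsequence.) The third theorem shows that absoluteness cannot be omitted.

\begin{theorem}\label{C}
Let $\kappa>\aleph_0$ and $2^\kappa=\kappa^+$. In some c.c.c.\ extension, $2^{\aleph_0}=\kappa^+$ and there is a $\kappa$-stable $\kappa$-candidate with a sequence of length $\kappa^+$ that has no infinite indiscernible subsequence.
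\end{theorem}

Examples in ZFC show that $\boxplus$, in its full generality, fails for $\xi=1$, and that Theorem \ref{B} extends neither to singular $\lambda$ nor to $\lambda\le\kappa$. What remains undecided for definitions that are not absolute is stated in \S\ref{end}.

\subsection{The Plan, and Earlier Work}

In \S1 we arrange the end-extension indiscernibility of \cite[1.7, 1.10]{Sh849} as a tree of stationary sets. The new point is that its branches can be counted by counting types over parameters taken from later in the sequence. This gives Theorem \ref{A}.

In \S2 we prove that, in a Cohen absolute candidate, the order property of length $\kappa^+$ yields a perfect tree of types. The length used in \cite[2.1]{Sh849} is $\aleph_{\kappa^+}$. The hypothesis about a Cohen real, and its use to decide a relation on a generic pair, come from Harrington--Shelah \cite{HS} and Shelah \cite{Sh202}, who treat equivalence relations and linear quasi-orders. Our relation need not be transitive, and we use generics arranged along dense chains. For related uses of the quantifier ``uncountably many'' and of chains indexed by the rationals, see Keisler \cite{Ke} and Shelah--Vasey \cite{SV}.

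In \S3 we deduce Theorem \ref{B}, and \S4 contains the counterexamples. Theorem \ref{C} rests on a definable Sierpi\'nski decomposition of the plane. Abraham and Geschke \cite{AG} obtained models of $2^{\aleph_0}=\kappa^+$ in which $\kappa$ continuous functions and their inverses cover the plane. We need the two halves to be disjoint and still $\kappa$-Suslin, so we give a construction in full.

\subsection{Conventions}\label{conv}

\begin{context}
$\gA$ is a structure with universe $X$, and $\Delta$ is a countable set of formulas closed under negation and under permuting variables. Dummy variables are allowed. The cardinals $\mu,\kappa$ are infinite.

An \emph{instance} is a formula $\varphi(\bar x,\bar b)$ with $\varphi\in\Delta$ and $\bar b$ from $X$. We write $\tp(\bar a/B)$ for the set of instances with parameters in $B\cap X$ which $\bar a$ satisfies. A sequence is indiscernible over $A$ if the type over $A$ of $\bar a_{\alpha_0}\dots\bar a_{\alpha_{n-1}}$, for increasing indices, depends only on $n$. It is an indiscernible set if this holds for distinct indices in any order.

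The letter $N$ always denotes an elementary submodel of $(\cH(\chi),\in,<^*_\chi)$, for a large $\chi$, with $(\gA,\Delta)\in N$.
\end{context}

\begin{remark}
The closure assumptions are those of \cite[1.7]{Sh849}, on which the proof of $\boxplus$ depends. That claim also allows each $\neg\varphi$ to be a union of members of $\Delta$; one can then add the negations without affecting stability. Some such assumption has to be read into $\boxplus$. Indeed, the formulas $x_i\le x_j$ on $\mathbb R$ include no contradictory pair, so they are vacuously stable in the sense of \cite{Sh849}. Yet a one-to-one transfinite sequence of reals has no uncountable monotone subsequence.
\end{remark}

Parts (1)--(3) below are \cite[1.4, 1.6(1)]{Sh849} in our context.

\begin{definition}
1) $(\gA,\Delta)$ is \emph{$\mu$-stable} if whenever $|N|=\mu$, $\mu+1\subseteq N$ and $\bar a$ is a finite tuple from $X$, there is $D\in N$ with $\tp(\bar a/N)=D\cap N$.

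\noindent 2) A \emph{perfect tree of types} consists of $m<\omega$, tuples $\bar a_\eta\in{}^mX$ for $\eta\in{}^\omega2$ and instances $\psi_\nu$ for $\nu\in{}^{\omega>}2$, such that $\bar a_\eta$ satisfies $\psi_{\eta\rest n}$ iff $\eta(n)=0$. Having one is called $\aleph_0$-unstability in \cite{Sh849}.

\noindent 3) $(\gA,\Delta)$ is a \emph{$\kappa$-candidate} if $X\subseteq{}^\omega\omega$, and $X$ and the relations on $X$ defined by the $\varphi\in\Delta$ are given as projections of trees $T_X$, $T_\varphi$ on $\omega\times\kappa$. Here finite tuples of reals are treated as reals. A \emph{witness} for $\varphi(\bar a)$ is a $w\in{}^\omega\kappa$ such that $(\bar a,w)$ is a branch of $T_\varphi$.

\noindent 4) The candidate is \emph{Cohen absolute} if, after adding one Cohen real, for each $\varphi\in\Delta$ every tuple of the right length from the projection of $T_X$ has a witness for $\varphi$ or for $\neg\varphi$.
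\end{definition}

In no extension does a tuple have witnesses for both, by absoluteness of well-foundedness. So (4) asks only that negation keep its meaning. Compare \cite[1.3(2), 1.4(1)(c)]{Sh849}, where the definitions are to keep their meaning in all universes under consideration.

\section{Stability and a tree of stationary sets}

\begin{observation}[{cf.\ \cite[1.6(3)]{Sh849}}]\label{up}
If $(\gA,\Delta)$ is $\mu$-stable, then the defining property holds for every $N\supseteq\mu+1$, of any size. Hence at most $|B|+\mu$ types over a set $B\subseteq X$ are realized. In particular, if $\mu<2^{\aleph_0}$ there is no perfect tree of types.
\end{observation}

\begin{PROOF}{\ref{up}}
Suppose the property fails for $N$ and $\bar a$. For each $D\in N$ choose $h(D)\in(D\cap N)\mathbin{\triangle}\tp(\bar a/N)$. Then it also fails for any $N'\prec N$ of size $\mu$ which includes $\mu+1$ and is closed under $h$, a contradiction. For the count, take $N\supseteq B\cup(\mu+1)$ of size $|B|+\mu$.
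\end{PROOF}

\begin{context}\label{seq}
Let $(\gA,\Delta)$ be $\mu$-stable, $\lambda>\mu$ regular, $A\subseteq X$, $|A|<\lambda$, and $\bar a_\alpha\in{}^mX$ for $\alpha<\lambda$. Fix an increasing continuous chain $\langle N_\alpha:\alpha\le\lambda\rangle$ with $A\cup(\mu+1)\subseteq N_0$, such that $|N_\alpha|<\lambda$ and $\bar a_\alpha\in N_{\alpha+1}$ for $\alpha<\lambda$.

For $\bar\beta=\langle\beta_1,\dots,\beta_n\rangle$ let $\bar a_{\bar\beta}=\bar a_{\beta_1}\dots\bar a_{\beta_n}$. We write $ti$ for the finite sequence $t$ followed by $i$.
\end{context}

\begin{claim}\label{tree}
There are a tree $\cT\subseteq{}^{\omega>}\lambda$, stationary sets $S_t\subseteq\lambda$ for $t\in\cT$, sets of instances $p_t\subseteq N_\lambda$ for non-empty $t\in\cT$, and a club $C\subseteq\lambda$, such that:
\begin{enumerate}
\item[(a)] $S_{\langle\rangle}=\lambda$ and $S_{ti}\subseteq S_t\setminus(i+1)$;
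\item[(b)] if $t$ has length $n$, $\alpha\in S_{ti}$, and $\bar\beta$ is an increasing $n$-tuple from $S_t\setminus(\alpha+1)$, then
\[
\tp(\bar a_\alpha\bar a_{\bar\beta}/N_\alpha)=p_{ti}\cap N_\alpha;
\]
\item[(c)] if $ti\ne tj$ are in $\cT$, then $p_{ti}\ne p_{tj}$ and $S_{ti}\cap S_{tj}=\emptyset$;
\item[(d)] each $\alpha\in C$ has a branch $\eta_\alpha\in{}^\omega\alpha$ of $\cT$ with $\alpha\in\bigcap_nS_{\eta_\alpha\rest n}$.
\end{enumerate}
\end{claim}

\begin{PROOF}{\ref{tree}}
Suppose $t$, of length $n$, has been put into $\cT$. For $\alpha\in S_t$ let $q_\alpha=\tp(\bar a_\alpha\bar a_{\bar\beta}/N_\alpha)$, with $\bar\beta$ as in (b). This does not depend on $\bar\beta$. Indeed $\bar a_\alpha\in N_{\alpha+1}$, and if $n>0$ then (b) at the previous level gives
\begin{equation}\tag{$*$}\label{star}
\tp(\bar a_{\bar\beta}/N_{\alpha+1})=p_t\cap N_{\alpha+1}.
\end{equation}

List the sets $D\cap N_\lambda$, for $D\in N_\lambda$, without repetition as $\langle p^i:i<\lambda'\rangle$, where $\lambda'\le\lambda$. By \ref{up} there is a least $i=f(\alpha)$ with $q_\alpha=p^i\cap N_\alpha$. For club many $\alpha$, the sets arising from $D\in N_\alpha$ all have index below $\alpha$. So $f$ is regressive outside a non-stationary set.

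Put $ti$ into $\cT$ when $S_{ti}:=\{\alpha\in S_t:f(\alpha)=i<\alpha\}$ is stationary, and let $p_{ti}=p^i$. Then (a)--(c) hold. By Fodor's lemma the remainder $S_t\setminus\bigcup_{ti\in\cT}S_{ti}$ is non-stationary.

An ordinal $\alpha$ with no branch as in (d) lies in the remainder of some $t\in{}^{\omega>}\alpha$. By Fodor's lemma again, such ordinals form a non-stationary set.
\end{PROOF}

If $\eta_\alpha=\eta$ for all $\alpha\in S\subseteq C$, then by (b) each increasing $n$-tuple from $S$ gives the type $p_{\eta\rest n}\cap N_0$ over $N_0$. Hence $\langle\bar a_\alpha:\alpha\in S\rangle$ is indiscernible over $A$. So we need to know that there are few branches.

\begin{claim}\label{count}
Let $Z\subseteq\lambda$ and $\theta=|Z|+\mu$, and suppose $\theta^+<\lambda$. Then for some $\beta<\lambda$ the set $\{\eta_\alpha:\alpha\in C\setminus\beta\}\cap{}^\omega Z$ has size at most $\theta$.
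\end{claim}

\begin{PROOF}{\ref{count}}
For each pair $ti\ne tj$ in $\cT\cap{}^{\omega>}Z$ choose $\psi_{t,i,j}\in p_{ti}\mathbin{\triangle}p_{tj}$. These are at most $\theta$ instances, so they all belong to $N_\beta$ for some $\beta<\lambda$.

Suppose that $W\subseteq C\setminus\beta$ has size $\theta^+$, and that the $\eta_\alpha$ for $\alpha\in W$ are distinct members of ${}^\omega Z$. Since $\theta^+<\lambda$, the set $W$ is bounded. For each $n$ and each $t\in\cT\cap{}^nZ$ choose an increasing $n$-tuple $\bar\beta(t)$ from $S_t$ lying above $W$. Let $B$ consist of the entries of the $\bar a_{\bar\beta(t)}$ and the parameters of the $\psi_{t,i,j}$. Then $|B|\le\theta$.

Let $\alpha\ne\alpha'$ be in $W$, say $ti\subset\eta_\alpha$ and $tj\subset\eta_{\alpha'}$ with $i\ne j$. By \ref{tree}(b), exactly one of $\bar a_\alpha,\bar a_{\alpha'}$ satisfies $\psi_{t,i,j}(\bar x,\bar a_{\bar\beta(t)})$. So $\theta^+$ types over $B$ are realized, contradicting \ref{up}.
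\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{A}]{\ref{A}}
If $\alpha\in C$ has uncountable cofinality, then $\eta_\alpha$ is bounded in $\alpha$. So there are $\gamma<\lambda$ and a stationary $S\subseteq C$ with $\eta_\alpha\in{}^\omega\gamma$ for $\alpha\in S$. We find $Z$ with $(|Z|+\mu)^+<\lambda$ such that $\eta_\alpha\in{}^\omega Z$ for stationarily many $\alpha$.

\smallskip\noindent\underline{Case 1}: $(|\gamma|+\mu)^+<\lambda$. Take $Z=\gamma$.

\smallskip\noindent\underline{Case 2}: Otherwise. Then $\lambda=\sigma^+$, where $\sigma=|\gamma|>\mu$, and $\cf(\sigma)>\aleph_0$ by assumption. Enumerate $\gamma$ in order type $\sigma$. For $\alpha\in S$ the range of $\eta_\alpha$ lies in a proper initial segment of this enumeration. There are only $\sigma$ such segments, so one of them serves stationarily many $\alpha$. Let it be $Z$.

\smallskip
By \ref{count}, $\eta_\alpha$ is now constant on a stationary set, as required.
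\end{PROOF}

\section{Order of length $\kappa^+$ implies unstability}

\begin{definition}
A \emph{$\lambda$-ladder} for $\varphi\in\Delta$ is a sequence $\langle(u_\alpha,v_\alpha):\alpha<\lambda\rangle$ of pairs of tuples such that $\varphi(u_\alpha,v_\beta)$ holds for $\alpha<\beta$ and fails for $\alpha>\beta$.
\end{definition}

\begin{lemma}\label{order}
A Cohen absolute $\kappa$-candidate with a $\kappa^+$-ladder has a perfect tree of types.
\end{lemma}

\begin{remark}
Unlike \cite[2.1]{Sh849}, this needs $\varphi$ and its actual negation; a contradictory pair is not enough. Strict Turing reducibility and its converse form a contradictory Borel pair which orders a set of size $\aleph_1$. This pair gives no perfect tree, since each real has only countably many predecessors.
\end{remark}

We first set up the finite approximations. Fix a ladder $\langle(u_\alpha,v_\alpha):\alpha<\kappa^+\rangle$ for $\varphi$, and a countable $N$ containing it, $\kappa$ and the trees. Write $\exists^*\alpha$ for ``there are unboundedly many $\alpha<\kappa^+$''. This quantifier commutes with disjunctions of $\kappa$ terms, and a conjunct not involving $\alpha$ can be moved out of its scope.

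\begin{definition}
1) A \emph{forest} is a countable partial order $T$ in which the predecessors of each node form a chain. To each node $t$ we attach a variable $\alpha_t$ ranging over $\kappa^+$.

\noindent 2) A \emph{clause} on $T$ is a statement $(\alpha_{t_1},\dots,\alpha_{t_k})\in W$, where $t_1<\dots<t_k$ in $T$, and $W\in N$ is a subset of ${}^k(\kappa^+)$.

\noindent 3) A finite set $p$ of clauses is a \emph{condition} if
\[
\exists^*\alpha_{s_1}\cdots\exists^*\alpha_{s_l}\ \bigwedge p,
\]
where $s_1,\dots,s_l$ lists a finite set including the nodes of $p$, and $s_i<s_j$ implies $i<j$.
\end{definition}

The choice of the list does not matter. To see this, let $t$ be maximal among the listed nodes. To \emph{eliminate} $t$ is to replace the clauses containing $t$ by the result of applying $\exists^*\alpha_t$ to their conjunction. This is again a clause, because its nodes lie below $t$. True clauses without variables are discarded. The displayed statement says that nothing is left after eliminating $s_l,\dots,s_1$ in turn. Eliminating a node which does not occur changes nothing. Eliminations of two distinct maximal nodes commute, since no clause contains both. So, by induction on $l$, all lists give the same result.

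A subset of a condition is a condition, and each condition is satisfied by some assignment of ordinals. To extend a condition means to add clauses.

\begin{claim}\label{cond}
Let $p$ be a condition on $T$.

\noindent 1) If $s<t$, then $p$ can be extended by the clause $\alpha_s<\alpha_t$. If $t_1<\dots<t_k$ and $h\in N$ is a function on ${}^k(\kappa^+)$ with at most $\kappa$ values, then $p$ can be extended by a clause $h(\alpha_{t_1},\dots,\alpha_{t_k})=i$. We then say that this value is \emph{fixed}.

\noindent 2) Let $T'\subseteq T$ be downward closed. There is a condition $p[T']$ on $T'$, using only nodes of $p$, such that $p\cup q$ is a condition whenever $q\supseteq p[T']$ is a condition on $T'$.

\noindent 3) Let $t,t'$ be maximal in $T$. Suppose that $t'$ does not occur in $p$, and lies above every node of $p$ which is below $t$. Then $p$ can be extended by copies of all its clauses containing $t$, with $t'$ in place of $t$.
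\end{claim}

\begin{PROOF}{\ref{cond}}
1) The clause $\alpha_s<\alpha_t$ excludes only boundedly many values of the later variable. A suitable $i$ exists because $\exists^*$ commutes with disjunctions of $\kappa$ terms, and by elementarity there is one in $N$.

2) Obtain $p[T']$ by eliminating the nodes outside $T'$, from the top down. The same eliminations turn $p\cup q$ into $q$.

3) Eliminating $t$ and $t'$ from the enlarged set gives the same result as eliminating $t$ from $p$.
\end{PROOF}

\begin{PROOF}[Proof of Lemma \ref{order}]{\ref{order}}
At comparable nodes the ladder dictates the truth value of $\varphi$. We shall use genericity to obtain the opposite value at incomparable nodes.

\medskip\noindent\underline{Stage A}: A dichotomy.

The \emph{fork} $Y$ is the forest consisting of a \emph{stem} of order type $\bbQ$ and, above it, two mutually incomparable chains of order type $\bbQ+1$. Call their top nodes $x$ and $y$. Let $\bbP$ be the countable forcing of all conditions on $Y$.

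By \ref{cond}(1), a generic filter fixes every finite initial segment of $u_{\alpha_x}$ and $v_{\alpha_y}$. It also fixes those of witnesses, chosen by a function in $N$, that their entries belong to $X$. So we obtain names $\dot u,\dot v$ for tuples from the projection of $T_X$. An extension by a countable forcing is trivial or is a Cohen extension. Hence $\bbP$ forces that exactly one of $\varphi(\dot u,\dot v)$ and $\neg\varphi(\dot u,\dot v)$ has a witness. Accordingly we speak of forcing $\varphi$ or forcing $\neg\varphi$.

Call $p\in\bbP$ \emph{$y$-simple} if all its nodes other than $y$ lie in the stem, and define \emph{$x$-simple} likewise. At least one of the following holds:
\begin{enumerate}
\item[$\boxplus_y$] every $y$-simple condition has an extension forcing $\neg\varphi$;
\item[$\boxplus_x$] every $x$-simple condition has an extension forcing $\varphi$.
\end{enumerate}
[Why? Otherwise some $y$-simple $p$ forces $\varphi$ and some $x$-simple $q$ forces $\neg\varphi$. An automorphism of the stem induces an automorphism of $\bbP$ which preserves $\dot u$ and $\dot v$. So we may assume that $p$ and $q$ have no common node. Then $p\cup q$ is a condition, which is absurd.]

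Interchanging $u$ with $v$ and $x$ with $y$, and replacing $\varphi$ by the negation of its converse, turns our ladder into a ladder and $\boxplus_x$ into $\boxplus_y$. So we may assume $\boxplus_y$.

Let $\dot w$ name a witness for whichever of $\varphi(\dot u,\dot v)$, $\neg\varphi(\dot u,\dot v)$ has one. Let $\cD_n$ be the dense set of conditions which fix $u_{\alpha_x}\rest n$ and $v_{\alpha_y}\rest n$ and force a value for $\dot w\rest n$. Also choose a function $w\in N$ on pairs from $\kappa^+$, with values in ${}^\omega\kappa$, such that $w(\alpha,\beta)$ is a witness for $\varphi(u_\alpha,v_\beta)$ when $\alpha<\beta$.

\medskip\noindent\underline{Stage B}: The forests $T_n$.

The rest of the proof takes place in $\bV$. Let $L=\bbQ\cup\{\infty\}$. In Stage C we shall choose
\[
r_0<e_0<r_1<e_1<\cdots,
\]
with the $r_n$ irrational and the $e_n$ rational. The forest $T_n$ is the union of copies $L_s$ of $L$, for $s\in{}^n2$, where $L_s$ and $L_{s'}$ are identified below $r_k$ if $s,s'$ first differ at $k$. The \emph{height} of a node is the corresponding member of $L$. Let $y_s$ be the top of $L_s$. We embed $T_n$ in $T_{n+1}$ by identifying $L_s$ with $L_{s0}$.

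Let $\nu\in{}^k2$ with $k<n$. All the $L_s$ with $s\supseteq\nu0$ have the same node at height $e_k$; call it $x_\nu$. So $x_\nu<y_s$ for these $s$.

If instead $s\supseteq\nu1$, let $Y_{\nu,s}$ be the downward closure of $\{x_\nu,y_s\}$. It is a copy of the fork, whose three parts have the heights
\[
L\cap(-\infty,r_k),\qquad L\cap(r_k,e_k],\qquad L\cap(r_k,\infty].
\]
Once $r_k,e_k$ are chosen, fix order isomorphisms of these three sets with the three parts of $Y$. They identify $Y_{\nu,s}$ with $Y$, in the same way for all $n$ and $s$, sending $x_\nu$ to $x$ and $y_s$ to $y$.

\medskip\noindent\underline{Stage C}: The conditions $p_n$.

We build an increasing sequence of conditions $p_n$ on $T_n$, starting from $p_0=\emptyset$. Given $p_n$, choose $r_n$ above all finite heights of nodes of $p_n$, and above $e_{n-1}$ if $n>0$. Choose $e_n>r_n$. Extend $p_n$ to $p_{n+1}$ in three steps.
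\begin{enumerate}
\item[(i)] For each $s\in{}^n2$ apply \ref{cond}(3) with $t=y_{s0}$ and $t'=y_{s1}$, as the choice of $r_n$ allows. Every clause of $p_n$ on $L_s$ now appears on both $L_{s0}$ and $L_{s1}$.
\item[(ii)] Treat the $\nu\in{}^n2$ one at a time. If $p$ is the current condition, then $p[Y_{\nu,\nu1}]$ is $y$-simple. Indeed, the nodes of this fork of finite height above $r_n$ were not used in $p_n$ or in (i), and they lie in none of the other forks treated in this step. By $\boxplus_y$ and \ref{cond}(2), we can add a condition on $Y_{\nu,\nu1}$ which forces $\neg\varphi$.
\item[(iii)] Treat all pairs $\nu\in{}^{n\ge}2$, $s\in{}^{n+1}2$ with $\nu\subset s$. If $\nu1\subseteq s$, use \ref{cond}(2) to add a member of $\cD_n$ on $Y_{\nu,s}$. If $\nu0\subseteq s$, use \ref{cond}(1) to add $\alpha_{x_\nu}<\alpha_{y_s}$ and to fix
\[
u_{\alpha_{x_\nu}}\rest n,\qquad v_{\alpha_{y_s}}\rest n,\qquad w(\alpha_{x_\nu},\alpha_{y_s})\rest n.
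\]
\end{enumerate}

\medskip\noindent\underline{Stage D}: The limit.

Let $\eta\in{}^\omega2$. By (i), the sets of clauses of $p_n$ on $L_{\eta\rest n}$, read as clauses on $L$, increase with $n$. Conditions are satisfiable, so the initial segments of $v$ fixed at the nodes $y_{\eta\rest n}$ cohere. Let $v^\eta$ be their union. Similarly, let $u^\nu$ be the union of the initial segments of $u$ fixed at $x_\nu$.

Suppose $\nu0\subset\eta$. For each large $n$, the three values fixed in (iii) come from an actual pair $\alpha<\beta$, so they form a node of $T_\varphi$. These nodes cohere, and give a witness for $\varphi(u^\nu,v^\eta)$.

Suppose $\nu1\subset\eta$. The clauses of $p_n$ on $Y_{\nu,\eta\rest n}$, read on $Y$, form an increasing sequence in $\bbP$. By (ii) its members force $\neg\varphi$, and by (iii) they eventually extend a member of any given $\cD_k$. The values they force for $\dot u\rest k$, $\dot v\rest k$, $\dot w\rest k$ therefore form a node of $T_{\neg\varphi}$. These nodes give a witness for $\neg\varphi(u^\nu,v^\eta)$.

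In particular all the $u^\nu$ and $v^\eta$ are tuples from $X$. The tuples $v^\eta$ and the instances $\varphi(u^\nu,\bar x)$ form a perfect tree of types.
\end{PROOF}

\begin{claim}\label{cov}
If $\kappa<\covM$, in particular if $\kappa=\aleph_0$, then every $\kappa$-candidate is Cohen absolute.
\end{claim}

\begin{PROOF}{\ref{cov}}
The hypothesis means that in a countable forcing any $\kappa$ dense sets are met by a filter; see \cite{BJ}. Suppose a Cohen condition forces that $\dot z$ is a tuple from the projection of $T_X$ with no witness for $\varphi$ or $\neg\varphi$. Take names for witnesses of membership in $X$, and for rank functions on the sections of $T_\varphi$ and $T_{\neg\varphi}$ at $\dot z$. These sections are well-founded subtrees of ${}^{\omega>}\kappa$. Deciding all values of these names and of $\dot z$ takes $\kappa$ dense sets. A filter containing the condition and meeting these sets yields, in $\bV$, a tuple from $X$ satisfying neither $\varphi$ nor $\neg\varphi$.
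\end{PROOF}

\section{Rank and indiscernible sets}

The next claim is essentially contained in \cite[3.3]{Sh849}. We include a short version of the rank argument.

\begin{claim}\label{rank}
A $\kappa$-candidate with no perfect tree of types is $\kappa$-stable.
\end{claim}

\begin{PROOF}{\ref{rank}}
Fix $m$, and for an instance $\psi$ let $[\psi]\subseteq{}^mX$ be the set it defines. We define families $J_\gamma$ by recursion, writing $J_{<\gamma}=\{\emptyset\}\cup\bigcup_{\beta<\gamma}J_\beta$. Call $I\subseteq{}^mX$ \emph{$\gamma$-small} if for every $\psi$ one of $I\cap[\psi]$, $I\setminus[\psi]$ is in $J_{<\gamma}$. Let $J_\gamma$ consist of the unions of at most $\kappa$ many $\gamma$-small sets. These families increase to a final value $J$. It is closed under unions of $\kappa$ sets, and each $I\notin J$ is split by some instance into two sets outside $J$.

Suppose ${}^mX\notin J$. Fix a witness for each true statement $\psi(\bar a)$. We can choose instances $\psi_\nu$ and sets $I_\nu\notin J$, for $\nu\in{}^{\omega>}2$, such that:
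\begin{itemize}
\item $I_{\nu0}\subseteq I_\nu\cap[\psi_\nu]$ and $I_{\nu1}\subseteq I_\nu\setminus[\psi_\nu]$;
\item if $\nu$ has length $n$, then as $\bar a$ ranges over $I_\nu$, the first $n$ values of $\bar a$ are constant, and so are those of the witnesses for $\psi_{\nu\rest k}(\bar a)$ or its negation, for $k<n$.
\end{itemize}
The limits along the branches of ${}^{\omega>}2$ give a perfect tree of types. So ${}^mX\in J$.

Now let $\kappa+1\subseteq N$ and $\bar a\in{}^mX$. Let $\gamma$ be least such that some $I\in J_\gamma\cap N$ contains $\bar a$. Then $\gamma$ is definable from $I$, so $\gamma\in N$. As $\kappa\subseteq N$, we may take $I$ to be $\gamma$-small. No member of $J_{<\gamma}\cap N$ contains $\bar a$. Hence an instance $\psi\in N$ holds of $\bar a$ iff $I\setminus[\psi]\in J_{<\gamma}$. The set of all instances with the latter property belongs to $N$.
\end{PROOF}

\begin{claim}\label{sym}
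If $(\gA,\Delta)$ is $\mu$-stable, $\lambda>\mu$ is regular and there is no $\lambda$-ladder, then $\Ind^+(\lambda)$ holds.
\end{claim}

\begin{PROOF}{\ref{sym}}
We use \ref{seq} and \ref{tree}. Let $t\in\cT$ have length $n\ge1$, and let $ti,tj\in\cT$, possibly with $i=j$. For an instance $\psi(\bar x_0,\dots,\bar x_n)\in N_\lambda$, put $\psi^\circ=\psi(\bar x_n,\bar x_0,\dots,\bar x_{n-1})$. Then
\begin{enumerate}
\item[$\circledast$] $\psi\in p_{ti}$ iff $\psi^\circ\in p_{tj}$.
\end{enumerate}
[Why? For $\zeta<\lambda$ choose $\alpha_\zeta\in S_{ti}$ and an increasing $n$-tuple $\bar\beta_\zeta$ from $S_{tj}$, so that $\psi\in N_{\alpha_0}$ and $\alpha_\zeta<\bar\beta_\zeta<\alpha_\varepsilon$ for $\zeta<\varepsilon$. Consider the statement $\psi(\bar a_{\alpha_\zeta},\bar a_{\bar\beta_\varepsilon})$. By \ref{tree}(b), for $\zeta<\varepsilon$ it holds iff $\psi\in p_{ti}$, and for $\zeta>\varepsilon$ it holds iff $\psi^\circ\in p_{tj}$. If these truth values differed, then appending the parameters of $\psi$ to each $\bar a_{\bar\beta_\varepsilon}$ would give a $\lambda$-ladder for the underlying formula or its negation.]

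Applying $\circledast$ to $(i,j)$ and to $(j,j)$ gives $p_{ti}=p_{tj}$, so $i=j$. Thus $\cT$ branches only at its root, and the regressive function $f(\alpha)=\eta_\alpha(0)$ on $C$ determines $\eta_\alpha$.

It remains to show that each $p_t$ is invariant under permuting the blocks $\bar x_k$. This is trivial for length $1$. Assume it for $t$, of length $n$. By \eqref{star} and \ref{tree}(b), $p_{ti}$ is invariant under permutations of $\bar x_1,\dots,\bar x_n$. By $\circledast$ it is invariant under the cyclic shift of all $n+1$ blocks. Together these generate all permutations.
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{B}]{\ref{B}}
Under either hypothesis there is no perfect tree of types, by \ref{up}. So the candidate is $\kappa$-stable by \ref{rank}, and it has no $\kappa^+$-ladder by \ref{order}. Now apply \ref{sym}. The last assertion of the theorem is \ref{cov}.
\end{PROOF}

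The existence of indiscernibles therefore characterizes stability, and transfers between cardinals.

\begin{conclusion}\label{equiv}
For a Cohen absolute $\kappa$-candidate with $\kappa<2^{\aleph_0}$ the following are equivalent:
\begin{enumerate}
\item[(a)] there is no perfect tree of types;
\item[(b)] the candidate is $\kappa$-stable;
\item[(c)] $\Ind^+(\lambda)$ holds for every regular $\lambda>\kappa$;
\item[(d)] $\Ind(\lambda)$ holds for some regular uncountable $\lambda\le2^{\aleph_0}$.
\end{enumerate}
When they hold, no formula of $\Delta$ linearly orders a set of more than $\kappa$ tuples.
\end{conclusion}

\begin{PROOF}{\ref{equiv}}
We have (a)$\Rightarrow$(b) by \ref{rank}, (b)$\Rightarrow$(c) by \ref{B}, and (c)$\Rightarrow$(d) with $\lambda=\kappa^+$. A perfect tree gives $2^{\aleph_0}$ distinct types over a countable set, so (d)$\Rightarrow$(a). For the last assertion, two distinct tuples from the ordered set never form an indiscernible set.
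\end{PROOF}

\section{The bounds are sharp}

In this section $\Delta$ is always the set of quantifier free formulas.

\begin{definition}
For $X\subseteq{}^\omega2$ and $R\subseteq X\times X$, let $\gA_R=(X,R,P_n)_{n<\omega}$. Here $P_n(x_0,\dots,x_{n+1})$ says that the $x_i$ are distinct, that $R(x_0,x_i)$ for all $i>0$, and that $x_0(n)=1$.
\end{definition}

\begin{claim}\label{AR}
1) If the $a_\alpha\in X$ are distinct and $R(a_\alpha,a_\beta)$ for $\alpha<\beta$, then no infinite subsequence is indiscernible in $\gA_R$.

\noindent 2) Suppose $|X|>\mu$, and for each $b\in X$ all but at most $\mu$ elements $a\in X$ satisfy $R(b,a)\wedge\neg R(a,b)$. Then $\gA_R$ is $\mu$-stable, and it has a sequence of length $\mu^+$ as in (1).
\end{claim}

\begin{PROOF}{\ref{AR}}
1) On an increasing tuple, $P_n$ reads the $n$-th digit of the first entry. So the first two terms of an infinite indiscernible subsequence would be equal.

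2) The sequence is chosen by recursion. For stability, let $\mu+1\subseteq N$ and let $\bar a$ be a finite tuple. Its entries in $N$ can be treated as parameters, so assume there are none. If $b\in N$, then the exceptional set for $b$ is included in $N$. Hence $R(b,a)\wedge\neg R(a,b)$ for all $b\in X\cap N$ and $a\in X\setminus N$.

Only finitely many atomic formulas without parameters hold of $\bar a$, since $P_n$ needs $n+2$ distinct arguments. Next consider $P_n$ with some arguments from $\bar a$ and some from $N$. It fails if the first argument is from $\bar a$. Otherwise its truth depends only on the arguments from $N$ and on the equalities among the entries of $\bar a$. So $\tp(\bar a/N)$ is the trace of a set definable from $\gA_R$ and finitely much information, and this set belongs to $N$.
\end{PROOF}

\begin{example}\label{easy}
1) Let $\mu<2^{\aleph_0}$, and let $R$ well order a set $X\subseteq{}^\omega2$ in type $\mu^+$. Then $\gA_R$ is $\mu$-stable. It is a $\mu^+$-candidate, as any set of $\mu^+$ reals is $\mu^+$-Suslin. By \ref{AR}, $\boxplus$ fails for $\xi=1$ and $\lambda=\mu$. Also $\mu^+$ must be excluded in Theorem \ref{A}.

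\noindent 2) Let $\aleph_0\le\lambda\le\kappa<2^{\aleph_0}$, and let $R$ well order $X\subseteq{}^\omega2$ in type $\lambda$. Present each relation of $\gA_R$ by a tree which branches only at the root, with one branch for each tuple. This is a Cohen absolute $\kappa$-candidate, and it is too small to have a perfect tree of types. By \ref{AR}(1), Theorem \ref{B} needs $\lambda>\kappa$.

\noindent 3) Let $\lambda\le2^{\aleph_0}$ be singular. Equality of first coordinates on ${}^\omega2\times{}^\omega2$ is a closed equivalence relation with no perfect tree of types. Take a set of size $\lambda$ meeting $\cf(\lambda)$ classes, each in fewer than $\lambda$ points. A one-to-one enumeration of it has no indiscernible subsequence of size $\lambda$.
\end{example}

\begin{PROOF}[Proof of Theorem \ref{C}]{\ref{C}}
We shall make $R$ and its complement unions of $\kappa$ Borel sets, for some $R$ as in \ref{AR}(2) with $X={}^\omega2$ and $\mu=\kappa$. Each quantifier free formula of $\gA_R$ then defines such a union, which is $\kappa$-Suslin, so this suffices. After adding $\kappa^+$ Cohen reals we have $2^{\aleph_0}=2^\kappa=\kappa^+$.

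\medskip\noindent\underline{Stage A}: One step.

We use a variant of almost disjoint coding \cite{MS}. Let $\cK$ be a family of closed subsets of ${}^\omega2$, or of its square. A condition in $\bbS_\cK$ is a triple $(\langle U_k:k<n\rangle,F,\cK')$. Here the $U_k$ are clopen, $F$ is a finite set of points outside $\bigcup\cK$, and $\cK'\subseteq\cK$ is finite. An extension may lengthen the sequence and enlarge $F$ and $\cK'$. Each new $U_k$ must include the old $F$ and avoid the members of the old $\cK'$.

This forcing is $\sigma$-centered, and every condition can be lengthened. By density, the $\sigma$-compact set $\bigcup_n\bigcap_{k\ge n}U_k$ contains every ground model point outside $\bigcup\cK$. It is disjoint from each member of $\cK$, also in further extensions, where closed sets are reinterpreted from their codes.

\medskip\noindent\underline{Stage B}: The iteration.

Iterate with finite supports for $\omega_1$ steps, and let $\bV_i$ be the intermediate models. All choices below are made by names, as part of the iteration. In $\bV_i$ well order ${}^\omega2$ in type $\kappa^+$. Choose functions $g_{i,\zeta}$, for $\zeta<\kappa$, such that $\{g_{i,\zeta}(y):\zeta<\kappa\}$ consists of $y$ and its predecessors. At step $i$ force with the finite support product of the $\bbS_\cK$ for the following families in $\bV_i$:
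\begin{enumerate}
\item[(a)] $\cK=\{\{y\}:g_{i,\zeta}(y)(n)=0\}$, for $\zeta<\kappa$ and $n<\omega$;
\item[(b)] all $\cK$ of size at most $\kappa$.
\end{enumerate}
Each step is c.c.c.\ of size $\kappa^+$, so $2^{\aleph_0}=2^\kappa=\kappa^+$ throughout. Every real of the final model lies in some $\bV_i$ with $i<\omega_1$. We now work in the final model.

By (a), $g_{i,\zeta}$ extends to a Borel function $f_{i,\zeta}:{}^\omega2\to{}^\omega2$ coded in $\bV_{i+1}$. Put
\[
G_{i,\zeta}=\{(f_{i,\zeta}(y),y):y\in{}^\omega2\},\qquad G=\bigcup_{i,\zeta}G_{i,\zeta}.
\]
Then $G\cup G^{-1}$ is the whole plane, and each section $\{a:(a,b)\in G\}$ has size at most $\kappa$. By (b) we have:
\begin{enumerate}
\item[$\odot$] if $\cK\in\bV_i$ has size at most $\kappa$, then the complement of $\bigcup\cK$ is the union of the $\sigma$-compact sets added for $\cK$ at the steps $j\in[i,\omega_1)$.
\end{enumerate}

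\medskip\noindent\underline{Stage C}: Making the halves disjoint.

View ${}^\omega\omega$ as the complement of a countable subset of ${}^\omega2$. By $\odot$ it is the union of compact sets $K_{j,n}$, for $j<\omega_1$ and $n<\omega$, with $K_{j,n}$ added at step $j$. In $\bV_{i+1}$ choose a continuous map $h_{i,\zeta}$ of ${}^\omega\omega$ onto $G_{i,\zeta}$. It remains such a map by Shoenfield absoluteness. Thus $G$ is the union of the $\kappa$ compact sets $h_{i,\zeta}[K_{j,n}]$.

List these sets as $\langle C_\varepsilon\rangle$, in the lexicographic order of $(\max\{i,j\},i,j,\zeta,n)$. Each proper initial segment of the list belongs to some $\bV_k$ with $k<\omega_1$. So, by $\odot$, each of the sets
\[
B_\varepsilon=(C_\varepsilon\cup C_\varepsilon^{-1})\setminus\bigcup_{\delta<\varepsilon}(C_\delta\cup C_\delta^{-1})
\]
is a union of $\aleph_1$ compact sets. They partition the plane.

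Let $R=\bigcup_\varepsilon(B_\varepsilon\cap C_\varepsilon)$, whose complement is $\bigcup_\varepsilon(B_\varepsilon\setminus C_\varepsilon)$. Both are unions of $\kappa$ Borel sets. Moreover $R\subseteq G$, and the complement of $R$ is included in $G^{-1}$. Hence $(a,b)\notin G$ implies $R(b,a)\wedge\neg R(a,b)$, as required.
\end{PROOF}

For arbitrary structures, the other exception in Theorem \ref{A} cannot be removed in ZFC either.

\begin{example}\label{ads}
Let $\sigma>\cf(\sigma)=\aleph_0$ and assume $\square_\sigma$. Then Shelah's principle $\mathrm{ADS}_\sigma$ holds; see \cite{CFM}. That is, there are one-to-one $f_\alpha:\omega\to\sigma$, for $\alpha<\sigma^+$, such that for each $\gamma<\sigma^+$ some $h_\gamma:\gamma\to\omega$ makes the tails $\{f_\alpha(n):n\ge h_\gamma(\alpha)\}$, $\alpha<\gamma$, pairwise disjoint. Let $\gA=(\sigma^+,<,Q_n)_{n<\omega}$, where
\[
Q_n(x_0,\dots,x_n,y)\iff x_0<\dots<x_n\ \text{ and }\ f_{x_0}(n)=y.
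\]
As in \ref{AR}(1), no infinite increasing sequence is indiscernible over $\sigma$. So $\Ind(\sigma^+)$ fails.

Yet $\gA$ is $\aleph_0$-stable. Let $N$ be countable, and let $\bar a$ be an $m$-tuple, without loss of generality disjoint from $N$. The cut of an entry $a$ is given by the least ordinal of $N$ above it. If $a<\gamma$ for some $\gamma\in N\cap\sigma^+$, take $h_\gamma\in N$. Each point in the tail of $f_a$ determines $a$, so it is not in $N$. If there is no such $\gamma$, then an instance of $Q_n$ over $N$ with first argument $a$ can hold only for $n<m$. In both cases only finitely many true equations $f_a(n)=y$, with $y$ in $N$ or in $\bar a$, are relevant. These equations, the cuts and the order of the entries give a definition of $\tp(\bar a/N)$ in $N$.
\end{example}

\section{Concluding Remarks}\label{end}

Consider a $\kappa$-candidate with no perfect tree of types, and a regular $\lambda>\kappa$. If $\kappa=\aleph_0$, or the candidate is Cohen absolute, then Theorem \ref{B} answers Shelah's question positively. Without absoluteness the answer is independent of ZFC already for $\kappa=\aleph_1$ and $\lambda=\aleph_2$. It is positive under $\mathrm{MA}+\neg\mathrm{CH}$, by Theorem \ref{B}, and negative in the model of Theorem \ref{C}.

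For $\lambda>\kappa^+$, Claim \ref{rank} and Theorem \ref{A} give $\Ind(\lambda)$ in ZFC unless $\lambda$ is the successor of a cardinal of cofinality $\aleph_0$. By \cite[2.1]{Sh849}, a ladder of length $\aleph_{\kappa^+}$ in any $\kappa$-candidate yields a perfect tree of types. So \ref{sym} also covers every regular $\lambda>\aleph_{\kappa^+}$. We have not settled the following.

\begin{question}
Let $\covM\le\kappa$, and consider a $\kappa$-candidate which has no perfect tree of types and is not Cohen absolute.

\noindent 1) Can $\Ind(\sigma^+)$ fail when $\kappa<\sigma<\aleph_{\kappa^+}$ and $\cf(\sigma)=\aleph_0$?

\noindent 2) Can there be a $\kappa^{++}$-ladder?
\end{question}

By \ref{sym}, a negative answer to (2) would give $\Ind^+(\lambda)$ for all regular $\lambda>\kappa^+$, and so a negative answer to (1). By \ref{ads}, a negative answer to (1) must use the Suslin representation.

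\end{document}
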